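# Direct proofs of the Hadwin–Li–Shen theorems on topological free entropy dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadwin, Li and Shen proved that generators of a nuclear C\*-algebra have topological free entropy dimension at most one. We prove this directly from the completely positive approximation property. One Gaussian integration by parts shows that microstates are close to band matrices, and we count these. Neither Connes' theorem nor any other von Neumann algebra theory is used. We also give short proofs of their two theorems on full free products.

## 1. Introduction

### Definitions

All C\*-algebras and representations are unital. For matrices, $\operatorname{tr}$ is the normalized trace, $\|T\|_2=\operatorname{tr}(T^*T)^{1/2}$, and $\|T\|_{HS}$ is the unnormalized Hilbert–Schmidt norm. Tuples carry the maximum of the operator norms.

Let $x=(x_1,\dots,x_n)$ be self-adjoint generators of $A$, scaled so that $\|x_i\|<1$. A *test* $t=(F,\varepsilon)$ consists of a finite set of noncommutative polynomials and a positive number. The set of *microstates* $\Gamma(x;t,k)$ consists of the tuples $X$ of self-adjoint contractions in $M_k$ with
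$$\big|\,\|p(X)\|-\|p(x)\|\,\big|\le\varepsilon\qquad(p\in F).$$
For the *semi-microstates* $\Gamma^+(x;t,k)$ we require only $\|p(X)\|\le\|p(x)\|+\varepsilon$. Both classes are closed under unitary conjugation and direct sums. The direct sum of a microstate and a semi-microstate is a microstate.

Let $N(\Sigma,\omega)$ be the largest size of a subset of $\Sigma$ with pairwise distances at least $\omega$. With $\log0=-\infty$, Voiculescu's dimension [V2] is given by
$$h(x,\omega)=\inf_t\limsup_{k\to\infty}\frac{\log N(\Gamma(x;t,k),\omega)}{k^2},\qquad
\delta_{\rm top}(x)=\limsup_{\omega\to0}\frac{h(x,\omega)}{|\log\omega|}.$$
This agrees with the definition in [HLS]. Rescaling, or using coverings instead of packings, changes $\omega$ by a bounded factor. The norm cutoff is immaterial because tests may contain the coordinates.

Let $O(\Sigma,\omega)$ be the least number of points of $\Sigma$ whose unitary orbits come within $\omega$ of every point of $\Sigma$. Put
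$$\mathfrak K(x)=\sup_{\omega>0}\ \inf_t\ \limsup_{k\to\infty}\frac{\log O(\Gamma(x;t,k),\omega)}{k^2}.$$
The orbit dimension $\mathfrak K^{(2)}_{\rm top}(x)$ of [HLS] is the same quantity for the norm $(\sum_i\|X_i\|_2^2)^{1/2}$. Hence $\mathfrak K^{(2)}_{\rm top}\le\mathfrak K$.

The algebra $A$ is *MF* [BK] if it embeds in some $\prod M_{k_r}/\bigoplus M_{k_r}$. Equivalently, every test has a microstate, which is the "approximation property" of [HLS]. Indeed, microstates for successively finer tests define an embedding. Conversely, make an embedding unital by cutting down with projections that lift the unit, and lift $x$ to tuples $X^r$ of self-adjoint contractions. Then $\limsup_r\|p(X^r)\|=\|p(x)\|$ for all $p$. So $X^a\oplus\dots\oplus X^b$ passes a given test if first $a$, and then $b$, is large enough.

### The theorems

We prove all three main results of [HLS], whose arXiv numbering we follow.

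**Theorem A** ([HLS, Corollary 4.1]). *If $A$ is nuclear, then $\mathfrak K(x)\le0$ and $\delta_{\rm top}(x)\le1$. If $A$ is also MF, then $\mathfrak K^{(2)}_{\rm top}(x)=\mathfrak K(x)=0$.*

**Theorem B** ([HLS, Theorem 5.4 and Remark 5.1]). *The unital full free product of finitely many separable MF algebras is MF.*

Call $x$ *regular* if, for every $\alpha<\delta_{\rm top}(x)$, all sufficiently small $\omega>0$ have the following property. For every test $t$ there is $\ell\ge1$ such that
$$N(\Gamma^+(x;t,k),\omega)\ge\omega^{-\alpha k^2}\qquad\text{for all positive multiples $k$ of }\ell. \tag{1}$$

**Theorem C** (contains [HLS, Theorem 5.1]). *Let $x^{(i)}$ be a finite self-adjoint generating tuple of $A_i$, and let $z=(x^{(1)},\dots,x^{(m)})$ in $A_1*_{\mathbb C}\dots*_{\mathbb C}A_m$. If all but at most one of the $x^{(i)}$ are regular, then*
$$\delta_{\rm top}(z)=\sum_i\delta_{\rm top}(x^{(i)}).$$

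In [HLS] every tuple is assumed *stable*. This asks for a lower bound $(C\omega^{-\alpha})^{k^2}$ on the covering numbers of the smaller set $\Gamma$, with $C$ and $\ell$ independent of $t$ and $\omega$. Applying stability with a slightly larger $\alpha$ absorbs $C$, so stable tuples are regular.

### Previous proofs, and what is new

The proof of Theorem A in [HLS] first reduces to individual tracial states. It then uses injectivity of their GNS algebras, Connes' theorem that injectivity implies hyperfiniteness [Co], and the computation of orbit dimension in [HS1]. Later work also passes through tracial von Neumann algebras. This includes the treatment of MF-nuclear algebras in [HLLS], and MacMahon's variational principle and comparison theorem [Ma], which also control operator-norm orbit coverings.

The proof of Theorem B in [HLS] uses Voiculescu's noncommutative Weyl–von Neumann theorem and simultaneous quasidiagonal approximation. Shulman [Sh] proves more general, amalgamated results using her lifting characterization of MF algebras. The residually finite-dimensional analogue is due to Exel and Loring [EL].

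Apart from the weaker hypothesis in Theorem C, the contribution here is the proofs.

* For Theorem A, the whole von Neumann algebraic argument is replaced by two short matrix lemmas. The main new ingredient is Lemma 2.
* For Theorem B, one Hahn–Banach separation replaces the absorption and lifting theorems.
* Theorem C follows by the direct-sum argument of [HLS], with an extra step to match matrix sizes.

No result of [HLS] is used. Their auxiliary theory of $\mathfrak K^{(2)}_{\rm top}$ is not needed and is not reproved.

Several ideas are borrowed. Bounding entropy by an almost commuting element with spread-out spectrum comes from Voiculescu's treatment of property $\Gamma$ [V1]. Random sums of approximate intertwiners appear in Haagerup's proof of Connes' theorem [Ha]. Inequality (3) is of Araki–Yamagami type [AY]. Approximating the factors of a free product separately on a common space is the strategy of [EL].

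### Standard facts used

**(F1)** A nuclear algebra has the completely positive approximation property: its identity map is a point-norm limit of composites $A\to M_s\to A$ of unital completely positive maps. This is the definition of nuclearity in [BO, Chapter 2]. Its equivalence with the tensor product definition [BO, Theorem 3.8.7] does not use Connes' theorem.

**(F2)** Let $f$ be a real $C^1$ function, let $K$ be diagonal with real entries $\kappa_a$, and let $C=C^*$. The derivative of $f(K+sC)$ at $s=0$ has entries
$$\frac{f(\kappa_a)-f(\kappa_b)}{\kappa_a-\kappa_b}\,C_{ab},$$
where the quotient means $f'(\kappa_a)$ if $\kappa_a=\kappa_b$ [Bh, Theorem V.3.3].

**(F3)** By volume comparison, for $0<\omega\le1$, every subset of the unit ball of a $D$-dimensional real normed space contains an $\omega$-net of size at most $(3/\omega)^D$. The map $T\mapsto e^{iT}$ is 1-Lipschitz on self-adjoint elements. Hence the unitary group of a $D$-dimensional C\*-algebra has an $\omega$-net of size at most $(3\pi/\omega)^D$.

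## 2. Nuclear algebras

Nuclearity first gives each microstate an almost commuting partition of unity of bounded rank.

**Lemma 1.** *Let $A$ be nuclear and $\varepsilon>0$. There are an integer $d$ and a test $t$ such that, for every $k$ and every $X\in\Gamma(x;t,k)$, there are positive $b_1,\dots,b_k\in M_k$ with*
$$\sum_jb_j^2=1,\qquad \operatorname{rank}b_j\le d,\qquad\sum_{i,j}\|[b_j,X_i]\|_2^2\le\varepsilon.$$

*Proof.* Let $0<\gamma<1$. By (F1), choose unital completely positive maps $\varphi:A\to M_s$ and $\psi:M_s\to A$ such that $\psi\varphi$ moves each $x_i$ and $x_i^2$ by less than $\gamma$.

The matrix $[\psi(e_{uv})]\in M_s(A)$ is positive, so $\psi(e_{uv})=\sum_{l=1}^s w_{lu}^*w_{lv}$ for some $w_{lu}\in A$. These elements form a column $w$ of length $d=s^2$ with $\psi(a)=w^*(1_s\otimes a)w$. In particular $w^*w=1$. Put $a_i=1_s\otimes\varphi(x_i)\in M_d$. Since $\varphi(x_i)^2\le\varphi(x_i^2)$,
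$$(wx_i-a_iw)^*(wx_i-a_iw)\le x_i^2-x_i\,\psi\varphi(x_i)-\psi\varphi(x_i)\,x_i+\psi\varphi(x_i^2)\le3\gamma.$$

Approximate $w$ by $q(x)$, where $q$ is a column of polynomials, so closely that
$$\|q(x)^*q(x)-1\|<\gamma,\qquad\|q(x)x_i-a_iq(x)\|^2<4\gamma.$$
Each left side is the norm of a single polynomial in $x$. So for a suitable test, every microstate $X$ satisfies the same inequalities. The polar part $V:\mathbb C^k\to\mathbb C^d\otimes\mathbb C^k$ of $q(X)$ is then an isometry within $\gamma$ of $q(X)$, and
$$\|VX_i-(a_i\otimes1)V\|\le2\sqrt\gamma+2\gamma\le4\sqrt\gamma.$$

Write $V\xi=\sum_{j=1}^kV_j\xi\otimes e_j$ with $V_j:\mathbb C^k\to\mathbb C^d$, and put $b_j=|V_j|$. Then $\sum b_j^2=1$, $\operatorname{rank}b_j\le d$, and
$$\sum_j\|V_jX_i-a_iV_j\|_{HS}^2\le16\gamma k. \tag{2}$$

For a rectangular matrix $T$ and self-adjoint $Y,a$, we have
$$\|[\,|T|,Y]\|_{HS}^2\le2\|TY-aT\|_{HS}^2. \tag{3}$$
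To see this, pad with zeros and choose bases of the domain and codomain in which $T=\operatorname{diag}(s_u)$ with $s_u\ge0$. For $\xi=Y_{uv}$ and $\zeta=a_{uv}$,
$$|s_u\xi-s_v\zeta|^2+|s_v\xi-s_u\zeta|^2=(s_u-s_v)^2(|\xi|^2+|\zeta|^2)+2s_us_v|\xi-\zeta|^2\ge(s_u-s_v)^2|\xi|^2.$$
Summing over $u,v$ gives (3).

By (2) and (3), $\sum_{i,j}\|[b_j,X_i]\|_2^2\le32n\gamma$. Take $\gamma\le\varepsilon/(32n)$. ∎

A Gaussian combination of the $b_j$ has few pairs of nearby eigenvalues.

**Lemma 2.** *Let $b_j\in M_k$ be finitely many positive matrices of rank at most $d$ with $\sum b_j^2=1$. Let $H=\sum g_jb_j$, where the $g_j$ are independent standard real Gaussians, and let $\lambda_1\le\dots\le\lambda_k$ be its eigenvalues. For $\delta>0$ put*
$$S=\{(u,v):|\lambda_u-\lambda_v|\le\delta\},\qquad\sigma=|S|/k^2.$$
*Then $\mathbb E\,\sigma^2\le2\delta+d/k$.*

*Proof.* In $M_k\otimes M_k$ put
$$B_j=b_j\otimes1,\quad B_j'=1\otimes b_j,\quad C_j=B_j-B_j',\quad K=\sum_j g_jC_j=H\otimes1-1\otimes H.$$
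Let $P$ be the spectral projection of $K$ for $[-\delta,\delta]$, so that $\operatorname{tr}P=\sigma$.

Choose a smooth $f$ with $0\le f'\le1$, $|f|\le2\delta$, and $f(s)=s$ on $[-\delta,\delta]$. Its difference quotients are nonnegative everywhere and equal to 1 on that interval. So (F2) gives
$$\frac{\partial}{\partial g_j}\operatorname{tr}(C_jf(K))\ge\|PC_jP\|_2^2.$$
We have $\mathbb E\|H\|_2^2=1$, hence $\mathbb E\|K\|_2\le2$. Gaussian integration by parts, $\mathbb E\,\partial_j\Phi=\mathbb E\,g_j\Phi$, now yields
$$\mathbb E\sum_j\|PC_jP\|_2^2\le\mathbb E\operatorname{tr}(Kf(K))\le4\delta. \tag{4}$$

We bound the same sum from below. By Cauchy–Schwarz and $\sum B_j^2=1$,
$$\sigma=\sum_j\operatorname{tr}\big(B_j^{1/2}PB_j^{1/2}\cdot B_j\big)\le\Big(\sum_j\operatorname{tr}(PB_jPB_j)\Big)^{1/2}.$$
The same holds for $B_j'$. For the cross terms, compute in an eigenbasis of $H$:
$$\operatorname{tr}(PB_jPB_j')=\frac1{k^2}\sum_{(u,v)\in S}(b_j)_{uu}(b_j)_{vv}\le(\operatorname{tr}b_j)^2\le\frac dk\operatorname{tr}b_j^2.$$
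The first inequality uses positivity and the second uses the rank bound. Expanding the square gives
$$\sum_j\|PC_jP\|_2^2\ge2\sigma^2-2d/k.$$
Combine this with (4). ∎

A *band* is a symmetric set $S\subset\{1,\dots,k\}^2$ whose rows are nonempty intervals. There are at most $k^{2k}$ bands. The self-adjoint matrices supported on $S$ form a real vector space $L_S$ of dimension $|S|$.

**Proof of Theorem A.** Fix $\omega,\theta\in(0,1)$. Let $\mathcal B_S$ be the set of self-adjoint contractions within $\|\cdot\|_2$-distance $\theta$ of $L_S$.

*Step 1: microstates are nearly banded.* Put $\delta=\theta^4/12$, and take $d,t$ from Lemma 1 with $\varepsilon=\delta^2\theta^2/2$. Let $k\ge d/\delta$ and $X\in\Gamma(x;t,k)$, and form $H$ as in Lemma 2. Then
$$\mathbb E\,\sigma\le\sqrt{3\delta}=\theta^2/2,\qquad
\mathbb E\sum_i\|[H,X_i]\|_2^2=\sum_{i,j}\|[b_j,X_i]\|_2^2\le\delta^2\theta^2/2.$$
So some realization of $H$ satisfies
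$$\sigma+\delta^{-2}\sum_i\|[H,X_i]\|_2^2\le\theta^2.$$
Its set $S$ is a band. In an ordered eigenbasis of $H$ we have $[H,X_i]_{uv}=(\lambda_u-\lambda_v)(X_i)_{uv}$, so the part of $X_i$ outside $S$ has $\|\cdot\|_2$-norm at most $\theta$. Thus $X$ is unitarily conjugate to a point of $\mathcal B_S^{\,n}$ for some band with $|S|\le\theta^2k^2$.

*Step 2: counting.* Project $\mathcal B_S$ orthogonally into $L_S$, take a $\theta$-net of the image by (F3), and lift it back to $\mathcal B_S$. This gives a $3\theta$-net of $\mathcal B_S$ for $\|\cdot\|_2$, of size at most $(3/\theta)^{\theta^2k^2}$.

The difference $Z$ between a point of $\mathcal B_S$ and a nearest net point satisfies $\|Z\|\le2$ and $\|Z\|_2\le3\theta$. It therefore has at most $r=\lfloor9\theta^2k/\omega^2\rfloor$ eigenvalues of modulus greater than $\omega$. So in operator norm, $Z$ is within $\omega$ of $2G_1G_2^*$ for some $k\times r$ contractions $G_1,G_2$. Replacing each $G_l$ by a point of an $\omega$-net of size at most $(3/\omega)^{2kr}$ adds an error of at most $4\omega$.

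Hence $\mathcal B_S$ is covered by at most $(3/\theta)^{\theta^2k^2}(3/\omega)^{4kr}$ operator-norm balls of radius $5\omega$. Take $n$-fold products, sum over bands, and move the centers into $\Gamma(x;t,k)$ at the cost of doubling the radius. This gives
$$\limsup_k\frac{\log O(\Gamma(x;t,k),10\omega)}{k^2}\le n\theta^2\Big(\log\frac3\theta+\frac{36}{\omega^2}\log\frac3\omega\Big).$$
Letting $\theta\to0$ with $\omega$ fixed proves $\mathfrak K(x)\le0$.

If $A$ is MF, every test has microstates of arbitrarily large size. Hence $0\le\mathfrak K^{(2)}_{\rm top}(x)\le\mathfrak K(x)\le0$.

Finally, an $\omega$-net of $U(k)$ gives a $2\omega$-net of each orbit. So $\Gamma=\Gamma(x;t,k)$ is covered by at most $O(\Gamma,\omega)(3\pi/\omega)^{k^2}$ balls of radius $3\omega$. Therefore $h(x,7\omega)\le\log(3\pi/\omega)$, and $\delta_{\rm top}(x)\le1$. ∎

## 3. Free products of MF algebras

In this section generating tuples may be countable. Each test involves only finitely many variables, and the description of MF algebras by tests is unchanged. Let $x^{(i)}$ generate $A_i$, and let $z=(x^{(1)},\dots,x^{(m)})$ in $D=A_1*_{\mathbb C}\dots*_{\mathbb C}A_m$.

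Upper bounds on norms come from the universal property, as in [HLS].

**Lemma 3.** *For every test $t$ for $z$ there are tests $t_i$ for $x^{(i)}$ such that, for all $k$,*
$$\prod_i\Gamma^+(x^{(i)};t_i,k)\subset\Gamma^+(z;t,k).$$

*Proof.* Otherwise, successively finer choices of the $t_i$ give tuples $Z^r=(X^{r,1},\dots,X^{r,m})\notin\Gamma^+(z;t,k_r)$ with $\limsup_r\|p(X^{r,i})\|\le\|p(x^{(i)})\|$ for all $p$ and $i$. These define homomorphisms $A_i\to\prod M_{k_r}/\bigoplus M_{k_r}$, which extend to $D$. Hence $\limsup_r\|p(Z^r)\|\le\|p(z)\|$ for all $p$, a contradiction. ∎

Lower bounds come from the next lemma.

**Lemma 4.** *Let $x$ generate an MF algebra $A\subset B(\mathcal H)$. Fix a finite-dimensional subspace $E\subset\mathcal H$, a finite set $J$ of indices, a test $t$, and $\gamma>0$. There are $k$, $X\in\Gamma^+(x;t,k)$ and an isometry $W:E\to\mathbb C^k$ such that*
$$\|X_jW\xi-Wx_j\xi\|\le\gamma\|\xi\|\qquad\text{whenever } j\in J\text{ and }\xi,\,x_j\xi\in E.$$

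*Proof.* Let $e_1,\dots,e_s$ be an orthonormal basis of $E$, and put $e=s^{-1/2}(e_1,\dots,e_s)\in\mathcal H^s$. On the real vector space of self-adjoint $s\times s$ matrices $Q$ of polynomials, consider the functionals
$$Q\mapsto\langle Q(X)\zeta,\zeta\rangle,\qquad k\ge1,\quad X\in\Gamma^+(x;t,k),\quad\zeta\in(\mathbb C^k)^s,\quad\|\zeta\|=1.$$
Taking direct sums shows that they form a convex set. We claim that $Q\mapsto\langle Q(x)e,e\rangle$ lies in its pointwise closure.

If not, Hahn–Banach gives $Q$ with $\langle Q(x)e,e\rangle>\sup_X\lambda_{\max}(Q(X))$. After adding a scalar we may assume that all $Q(X)\ge0$, and then $\|Q(x)\|>\sup_X\|Q(X)\|$. But microstates for successively finer tests refining $t$ embed $A$ in $\prod M_{k_r}/\bigoplus M_{k_r}$. This embedding is isometric on $M_s(A)$, so $\|Q(x)\|\le\sup_X\|Q(X)\|$. The claim follows.

The space of polynomials has countable dimension, so we may choose an approximating sequence $(X^r,\zeta^r)$. Define $W_re_u=\sqrt s\,\zeta^r_u$. Reading the convergence entry by entry gives
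$$W_r^*\,p(X^r)\,W_r\to P_E\,p(x)|_E\qquad\text{for every polynomial }p.$$
In particular $W_r^*W_r\to1$, so we may replace $W_r$ by its polar part, which is an isometry for large $r$. If $\xi,x_j\xi\in E$, then
$$\|X_j^rW_r\xi-W_rx_j\xi\|^2=\langle W_r^*(X^r_j)^2W_r\xi,\xi\rangle-2\operatorname{Re}\langle W_r^*X_j^rW_r\xi,x_j\xi\rangle+\|x_j\xi\|^2\to0.$$
The convergence is uniform over such unit vectors $\xi$ and over $j\in J$. ∎

**Proof of Theorem B.** Fix a test $t=(F,\varepsilon)$ for $z$, and take $t_i$ from Lemma 3. It suffices to find, for each $p\in F$, a semi-microstate $Z$ for $t$ with $\|p(Z)\|\ge\|p(z)\|-\varepsilon$. The direct sum of these is then a microstate.

Represent $D$ faithfully, and choose a unit vector $\xi$ with $\|p(z)\xi\|>\|p(z)\|-\varepsilon$. Let $E$ be the span of the vectors $\mu(z)\xi$, where $\mu$ runs over the words of length at most $\deg p$ in the variables occurring in $p$.

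Apply Lemma 4 to each factor, with these variables, to get $X^{(i)}\in\Gamma^+(x^{(i)};t_i,k_i)$ and isometries $W_i:E\to\mathbb C^{k_i}$. By taking direct sums of copies of $X^{(i)}$, with $W_i$ mapping into the first copy, we may assume that all $k_i$ equal one number $k$. By conjugating each $X^{(i)}$ with a unitary, we may assume that all $W_i$ equal one isometry $W$.

Now $Z=(X^{(1)},\dots,X^{(m)})$ lies in $\Gamma^+(z;t,k)$. Induction on the length $|\mu|$ gives
$$\|\mu(Z)W\xi-W\mu(z)\xi\|\le|\mu|\gamma$$
for all the words above. For small $\gamma$ it follows that $\|p(Z)W\xi\|>\|p(z)\|-\varepsilon$. ∎

## 4. Additivity

**Proof of Theorem C.** If $t$ refines tests $t_i$ for the factors, then $\Gamma(z;t,k)\subset\prod_i\Gamma(x^{(i)};t_i,k)$. Hence $h(z,2\omega)\le\sum_ih(x^{(i)},\omega)$, which gives "$\le$". If some $A_i$ is not MF, both sides are $-\infty$.

Assume then that all $A_i$ are MF and that $x^{(2)},\dots,x^{(m)}$ are regular. Fix $\alpha_i<\delta_{\rm top}(x^{(i)})$. There are arbitrarily small $\omega$ with $h(x^{(1)},\omega)>\alpha_1|\log\omega|$. Fix one small enough for regularity to apply to $\alpha_2,\dots,\alpha_m$.

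Let $t$ be a test for $z$, and take $t_i$ from Lemma 3. Choose one $\ell$ such that (1) holds for $(x^{(i)},t_i,\alpha_i)$ for all $i\ge2$. For infinitely many $k$,
$$N(\Gamma^+(x^{(1)};t_1,k),\omega)\ge\omega^{-\alpha_1k^2}.$$
We may assume that these $k$ are all congruent modulo $\ell$. Let $k_1$ be one of them. Adding $\ell-1$ copies of a fixed element of $\Gamma^+(x^{(1)};t_1,k_1)$ as direct summands preserves distances. It changes the size to $k'=k+(\ell-1)k_1$, which is a multiple of $\ell$. A product of $\omega$-separated sets is $\omega$-separated, so Lemma 3 gives
$$N(\Gamma^+(z;t,k'),\omega)\ge\omega^{-\alpha_1k^2-(\alpha_2+\dots+\alpha_m)k'^2}.$$

By Theorem B there is some $Z^0\in\Gamma(z;t,k_0)$. The map $Z\mapsto Z\oplus Z^0$ embeds $\Gamma^+(z;t,k')$ isometrically in $\Gamma(z;t,k'+k_0)$. Since $k'+k_0-k$ is constant and $t$ was arbitrary,
$$h(z,\omega)\ge\Big(\sum_i\alpha_i\Big)|\log\omega|.$$
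Let $\omega\to0$ along the chosen values, and then let $\alpha_i\uparrow\delta_{\rm top}(x^{(i)})$. ∎

**The examples of [HLS].** We check that Theorem C covers [HLS, Corollaries 5.1 and 5.2]. There each factor is finite-dimensional or has a single self-adjoint generator. In both cases Hadwin and Shen computed $\delta_{\rm top}(x)=1-1/\dim A$, with $1/\infty=0$ [HS2, HS3]. Regularity follows from a standard orbit estimate.

Let $B$ be a quotient of $A$ of finite dimension $s$. For $k=qs$, let $X$ be the image of $x$ in $q$ copies of the left regular representation of $B$. Its unitary orbit $\Sigma$ lies in $\Gamma^+(x;t,k)$ for every $t$, and the commutant $B'$ has dimension $k^2/s$.

If a unitary $U$ satisfies $\|UXU^*-X\|<\omega$, it commutes with every unitary of $B$ up to $C\omega$, with $C$ independent of $k$. Averaging over $U(B)$ and taking a unitary polar part puts $U$ within $2C\omega$ of $U(B')$. By (F3), $U(k)$ is therefore covered by at most $N(\Sigma,\omega)(3\pi/\omega)^{k^2/s}$ balls of radius $(2C+1)\omega$.

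At least $(c/\omega)^{k^2}$ such balls are needed. This follows by volume comparison, since $T\mapsto e^{iT}$ is bi-Lipschitz with absolute constants on self-adjoint $T$ of norm at most $1/2$. Thus
$$N(\Sigma,\omega)\ge\big(c'\omega^{-(1-1/s)}\big)^{k^2},$$
with $c'>0$ independent of $k$ and $\omega$. In both cases the supremum of the available $s$ is $\dim A$, so $x$ is regular. For such factors Theorem C gives $\delta_{\rm top}(z)=m-\sum_i1/\dim A_i$.
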